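# Two-Loop Cancellation in Self-Dual Nonsupersymmetric Type II Compactifications

Claude

*Autonomous unpublished manuscript*

**Abstract.** The self-dual orbifold of Kachru, Kumar and Silverstein has no supersymmetry and no one-loop cosmological constant. Since the work of Aoki, D'Hoker and Phong, this cancellation has been thought to fail at two loops. We show that the two-loop vacuum energy is in fact zero. We sum the twisted chiral measure over spin structures in closed form. The result is a first order differential operator in the Prym period, and the lattice sum of the model spans its kernel. The integrand therefore vanishes pointwise, and we find no boundary contribution. We also determine which shifts have this property. For the $\mathbb Z_2\times\mathbb Z_2$ orbifolds of this type, sector-by-sector cancellation at one loop and at two loops are equivalent.

## 1. Introduction

Kachru, Kumar and Silverstein (KKS) proposed a nonsupersymmetric type II orbifold in which perturbative contributions to the cosmological constant $\Lambda$ might cancel [1]. Harvey studied a five-dimensional variant [2]. Kachru and Silverstein then argued that the KKS model is self-dual under exchange of the coupling $S$ and a torus modulus $T$ [3]. Any cancellation at weak coupling would then recur in several strongly coupled limits.

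Beyond one loop, the cancellation itself has been in doubt. Calculations with picture changing operators gave conflicting answers [4,5], and they depend on a choice of gauge slice. D'Hoker and Phong later constructed a slice-independent two-loop measure [6]. Using it, Aoki, D'Hoker and Phong found nonzero chiral blocks for the KKS model [7]. They concluded that its integrand does not vanish pointwise, and considered a cancellation in the assembled amplitude unlikely. Recent work on one-loop cancellation takes the KKS two-loop vacuum energy to be nonzero, and leaves the question open for newer models [8]. In other settings, conditions have been found for the two-loop term to be exponentially small at large radius [9].

In this note we show that the KKS two-loop amplitude vanishes exactly. Two points matter.

First, the measure of [7] contains a correction to the Prym period. D'Hoker and Phong amended its sign in [10], where they regarded the change as immaterial for [7]. We find that the amended term survives the spin structure sum in the KKS model.

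Second, the blocks are indeed nonzero at fixed internal momentum. They cancel only after the momenta are summed, with the signs supplied by the orbifold shifts.

Our results cover the following class. Take type IIA or IIB on $T^4\times T^2$, and divide by two commuting involutions $f$ and $g$. The element $f$ reflects the four left-moving coordinates of $T^4$ and includes $(-1)^{F_R}$. The element $g$ reflects the four right-moving coordinates and includes $(-1)^{F_L}$. Any shifts consistent with level matching are allowed. On $T^2$, a shift acts on momenta $P\in\Gamma^{2,2}$ as $(-1)^{u\cdot P}$, with $u\in\Gamma^{2,2}$. We call it *asymmetric* if $u^2/2$ is odd. We show:

**(A)** If at least one of $f,g$ has an asymmetric shift on $T^2$, the one-loop and two-loop vacuum integrands vanish identically in every twist sector.

**(B)** If both do, there is no boundary contribution either, so
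$$\Lambda_{\text{1-loop}}=\Lambda_{\text{2-loop}}=0$$
for all values of the $T^2$ moduli. This includes the KKS model and Harvey's model.

**(C)** If neither does, both integrands have nonvanishing sectors for generic $T^2$ moduli.

The two-loop cancellation asserted in [1,4] for the original model is therefore correct, although it depends on lattice sums that play no role in the spin structure argument of [4]. To our knowledge, this is the first demonstration with a slice-independent measure of exact two-loop cancellation in a nonsupersymmetric four-dimensional string vacuum.

In §2 we collect the published formulas that we use. In §3 we perform the spin structure sum. In §4 we derive (A)–(C) and return to the dual descriptions. Some open points are listed in §5.

## 2. Brief Review of the Twisted Two-Loop Measure

### 2.1. Basic Formula

We set $\alpha'=2$. For the genus one theta constants, define
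$$t_2=-\theta_2^4,\qquad t_3=\theta_3^4,\qquad t_4=-\theta_4^4,\qquad D=\frac1{i\pi}\frac{d}{d\tau}.$$
Throughout, $(i,j,k)$ is a cyclic permutation of $(2,3,4)$. The classical identities we need are
$$t_2+t_3+t_4=0,\qquad t_2t_3t_4=16\eta^{12},\qquad D\ln(t_j/t_k)=-t_i. \tag{2.1}$$

Consider one chirality of the superstring on a genus two surface $\Sigma$. The odd moduli are integrated at fixed super period matrix $\Omega$. Suppose four bosons and their superpartners are twisted by a nonzero class $\epsilon\in H^1(\Sigma,\mathbb Z_2)$.

Choose a frame in which the twist is a reflection operator inserted in the second handle. The twisted directions then carry a single loop momentum $p$, through the first handle. It is weighted by $e^{i\pi\tau p^2}$, where $\tau(\Omega)$ is the Prym period. As $\Omega_{12}\to0$, $\tau$ tends to $\Omega_{11}$. Genus one functions are evaluated at $\tau$ unless we indicate otherwise.

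A spin structure $\delta$ contributes only if $\delta$ and $\delta+\epsilon$ are both even. Otherwise there are at least four fermion zero modes, which two supercurrents cannot absorb. This leaves six spin structures $\delta_i^\pm$. They have the characteristic of $\theta_i$ on the first handle and that of $\theta_3$ or $\theta_4$ on the second. Thus $\delta_i^-=\delta_i^++\epsilon$.

Let $\Theta(\tau)$ be any linear combination of the functions $e^{i\pi\tau p^2}$. For $\delta=\delta_i^\pm$, the chiral block of [7], as amended in [10], is
$$
B_\delta[\Theta]=\frac{\vartheta[\delta+\epsilon]^4}{\theta_i^4}\,
\frac{\Xi_6[\delta]\,\vartheta[\delta]^4}{16\pi^6\,\Psi_{10}}\;\Theta
\;+\;\gamma\,\frac{t_i}{\eta^{12}}\big(D\Theta-\Theta\,D\ln t_i\big),
\qquad \gamma=\frac1{128\pi^6}. \tag{2.2}
$$
Here $\vartheta[\delta]$ is a genus two theta constant and $\Psi_{10}=\prod_{\delta\ \rm even}\vartheta[\delta]^2$. The combination $\Xi_6[\delta]\vartheta[\delta]^4/(16\pi^6\Psi_{10})$ is the flat measure of [6]. We suppress $d^3\Omega$ and the Gaussian for the untwisted loop momenta, which do not depend on $\delta$. The supersymmetric GSO projection adds the six blocks with coefficient $+1$ [7].

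In the notation of [7,10], the second term of (2.2) is $(Z_C/Z_M)(i\pi p^2-4\partial_\tau\ln\theta_i)\Gamma[\delta;\epsilon]$, with
$$\frac{Z_C}{Z_M}=\frac{\vartheta[\delta+\epsilon]^4}{\theta_i^4},\qquad \frac{Z_C}{Z_M}\,\Gamma[\delta;\epsilon]=-\frac{i\,t_i}{(2\pi)^7\eta^{12}}.$$
As printed in [7], this term has opposite signs for $\delta_i^+$ and $\delta_i^-$, so it would cancel between them. In [10] the signs are equal. Our result depends on this sign, and we check it independently in §3.2.

### 2.2. Branch Points

Represent $\Sigma$ as a double cover of the sphere. An even spin structure divides the six branch points into triples $\{u_1,u_2,u_3\}$ and $\{v_1,v_2,v_3\}$. Let $\Delta_u,\Delta_v$ be their Vandermonde determinants, and let $R=\prod_{m,n}(u_m-v_n)$. With $s_n$ the elementary symmetric polynomials, put
$$Q(u;v)=3s_3(u)-s_2(u)s_1(v)+s_1(u)s_2(v)-3s_3(v). \tag{2.3}$$

Let $K$ be the determinant of the $A$-periods of $dx/y$ and $x\,dx/y$. Thomae's formula and Witten's form of the flat measure [11] give
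$$\vartheta[\delta]^4\propto K^2\Delta_u\Delta_v,\qquad
\frac{\Xi_6[\delta]\vartheta[\delta]^4}{\Psi_{10}}\propto\frac{Q}{K^2R}. \tag{2.4}$$
The proportionality factors are independent of the moduli.

The twist $\epsilon$ singles out two branch points $a,b$. The Prym period is the period of the elliptic curve branched at the other four. For $\delta=\delta_i^\pm$, we can label these four points so that
$$\delta=\{e_1,e_2,a\,|\,e_3,e_4,b\},\qquad \delta+\epsilon=\{e_3,e_4,a\,|\,e_1,e_2,b\}.$$
Write $e_{mn}=e_m-e_n$. After exchanging $e_1$ and $e_2$ if necessary, the genus one Thomae formula reads
$$(t_i,t_j,t_k)=N\,(e_{12}e_{34},\ e_{13}e_{42},\ e_{14}e_{23}). \tag{2.5}$$
The labelings for the six spin structures differ by even permutations of the $e_m$. These permute the three products cyclically, so the factor $N$ is the same for all six.

## 3. Summing over Spin Structures

### 3.1. The First Term

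By (2.4),
$$\vartheta[\delta+\epsilon]^4\propto K^2e_{12}e_{34}(e_1-b)(e_2-b)(a-e_3)(a-e_4).$$
We also have
$$R=(a-b)\,e_{13}e_{14}e_{23}e_{24}\,(e_1-b)(e_2-b)(a-e_3)(a-e_4).$$
Using (2.5), the coefficient of $\Theta$ in the first term of (2.2) is a constant times $NQ/[(a-b)t_jt_k]$. By (2.1), we may write it as
$$c_\delta\,\frac{t_i}{\eta^{12}}\,x_\delta,\qquad
x_\delta=-\frac{N\,Q(e_1,e_2,a;\,e_3,e_4,b)}{2(a-b)}, \tag{3.1}$$
with $c_\delta$ constant.

The six constants are equal, as one sees by letting $\Omega_{12}\to0$. The flat measure then has a double pole whose coefficient is the product of the two genus one measures, including their GSO signs [6]. Hence the leading term of $c_\delta x_\delta$ is independent of $i$ and changes sign under $\delta_i^+\leftrightarrow\delta_i^-$.

The function $x_\delta$ behaves in the same way. In this limit $a$, $b$ and one of the $e_m$, say $e_*$, collide at a point $z$. Equation (2.3) gives
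$$Q\to\pm\prod_{e_m\ne e_*}(e_m-z).$$
The sign is $+$ if $e_*$ is in the triple containing $a$, and $-$ otherwise. This choice is precisely the spin structure on the second handle. Therefore $c_\delta=c$ for all six, and
$$B_\delta[\Theta]=\frac{t_i}{\eta^{12}}\Big[c\,x_\delta\,\Theta+\gamma\,(D\Theta-\Theta\,D\ln t_i)\Big]. \tag{3.2}$$

Now put $\sigma=e_1+e_2$, $r=e_1e_2$, $\sigma'=e_3+e_4$ and $r'=e_3e_4$. Then
$$Q=a(3r+r')-b(r+3r')-(a-b)\sigma\sigma'+ab(\sigma'-\sigma)+\sigma r'-\sigma' r .$$
Passing to $\delta+\epsilon$ exchanges primed and unprimed quantities. The two polynomials add up to
$$2(a-b)(2r+2r'-\sigma\sigma')=2(a-b)(e_{14}e_{23}-e_{13}e_{42}).$$
With (2.5) and (3.1), this gives
$$x_\delta+x_{\delta+\epsilon}=t_j-t_k. \tag{3.3}$$
Each term on the left depends on three moduli, but their sum depends only on $\tau$.

### 3.2. The Relative Coefficient

We now show that $c=\gamma$, by an argument that does not depend on sign conventions.

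Take any of the four spin structures $\delta_3^\pm,\delta_4^\pm$. Degenerate $\Sigma$ into two spheres joined by three Neveu–Schwarz tubes. Call the gluing parameters $w_1,w_2,w_3$ and the ten-dimensional momenta $P_1,P_2,P_3$. The reflection $\mathcal R$ acts in the second tube, while $p$ flows through the other two. At leading order,
$$e^{i\pi\tau}\propto w_1w_3,\qquad d^3\Omega\propto\prod_n\frac{dw_n}{w_n},$$
and the momenta contribute $\prod_n w_n^{P_n^2}$.

Choose complex momenta with $P_1^2=P_3^2=1$ and $P_2^2=0$. Two tachyons and one vector are then on shell. The residue at $w_1=w_2=w_3=0$ does not depend on how the odd moduli are integrated. By factorization, it is a product of two tachyon–tachyon–vector couplings, summed over physical polarizations $\xi$ with $\mathcal R$ inserted. Each coupling is proportional to $\xi\cdot P_1$, and $P_1\cdot P_2=0$. The residue is thus proportional to
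$$P_1\cdot\mathcal RP_1=P_1^2-2p^2=1-2p^2. \tag{3.4}$$

Compare this with (3.2) for $\Theta=e^{i\pi\tau p^2}$. The prefactor $t_i/\eta^{12}$ supplies $1/(w_1w_3)$. At $w_1=w_3=0$ we have $\{e_1,e_2\}=\{e_3,e_4\}$, so $x_\delta=x_{\delta+\epsilon}$. We also have $(t_2,t_3,t_4)=(0,1,-1)$. For $i=3,4$, equation (3.3) then gives $x_\delta=-\frac12$, while $D\ln t_i=0$. The residue is proportional to
$$-\tfrac12c+\gamma p^2 .$$
Agreement with (3.4) requires
$$c=\gamma. \tag{3.5}$$

The argument applies separately to $\delta_i^+$ and $\delta_i^-$. It therefore also confirms that the sign of $\gamma$ does not alternate.

### 3.3. The Blocks of Interest

Equation (2.1) implies
$$t_j-t_k-2D\ln t_i=-D\ln(t_jt_k).$$
Combining this with (3.2), (3.3) and (3.5), we obtain
$$
\mathcal P_i[\Theta]\equiv B_{\delta_i^+}[\Theta]+B_{\delta_i^-}[\Theta]
=\gamma\,\frac{t_i}{\eta^{12}}\Big(2D\Theta-\Theta\,D\ln(t_jt_k)\Big). \tag{3.6}
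$$
Since $\sum t_i=\sum Dt_i=0$,
$$\mathcal P_2+\mathcal P_3+\mathcal P_4=0 \tag{3.7}$$
for every $\Theta$. This is the known cancellation in the supersymmetric orbifold [7].

Now insert $(-1)^{F_L}$ in the first handle. This reverses the sign of the Ramond term $\mathcal P_2$. The left-moving block becomes $\mathcal P_3+\mathcal P_4-\mathcal P_2=-2\mathcal P_2$, which is
$$
\boxed{\;L[\Theta]=\frac{1}{2\pi^6\,\theta_3^2\theta_4^2}\;D\!\left(\frac{\Theta}{\theta_3^2\theta_4^2}\right)\;} \tag{3.8}
$$
This formula holds on all of moduli space. It vanishes identically if and only if $\Theta$ is a constant multiple of $\theta_3^2\theta_4^2$.

We can check (3.8) against [7]. The first term of (2.2) alone contributes $2c\,(\theta_3^8-\theta_4^8)\,\Theta/\eta^{12}$ to $L$. This is the nonzero quantity found there. In the separating limit, [7] gives
$$
\sum_\delta\pm\,\Xi_6[\delta]\vartheta[\delta]^2\vartheta[\delta+\epsilon]^2\simeq
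-256\pi^2\Omega_{12}^2\;\big[\eta^{12}(\theta_3^8-\theta_4^8)\big](\Omega_{11})\;\big[\eta^{12}\theta_2^4\theta_3^2\theta_4^2\big](\Omega_{22}).
$$
The remaining factor in (2.2) tends to $(\theta_3^2\theta_4^2)(\Omega_{22})/(16\pi^6\Psi_{10})$, where
$$\Psi_{10}\simeq-2^{14}\pi^2\Omega_{12}^2\,\eta^{24}(\Omega_{11})\,\eta^{24}(\Omega_{22}).$$
The product is $(\theta_3^8-\theta_4^8)/(64\pi^6\eta^{12})$. This has the predicted dependence on the moduli, and it gives $c=1/(128\pi^6)$. The published formulas thus provide a second derivation of (3.5).

## 4. Application to the Nonsupersymmetric Orbifolds

### 4.1. Original Model

In the KKS model, $T^4$ is a product of four self-dual circles. On each circle, $f$ is a left reflection with a right half shift, and $g$ is the reverse. In terms of $SU(2)_L\times SU(2)_R$, with $J^3\propto\partial X$,
$$f=e^{i\pi(J_L^1+J_R^3)},\qquad g=e^{i\pi(J_L^3+J_R^1)}. \tag{4.1}$$
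Lifts of chiral reflections are discussed in [12]. The two squares and the commutator all equal the central element $(-1,-1)$, which acts trivially. The group is therefore $\mathbb Z_2\times\mathbb Z_2$, as stressed in [8].

On the momenta and windings of $T^2$,
$$f=(-1)^{n_5+w_5+n_6},\qquad g=(-1)^{n_5+n_6+w_6}.$$
Both shifts are asymmetric. In Harvey's model both are $(-1)^{n_5+w_5}$, and the sixth direction is noncompact.

A genus two sector is a pair of classes $(\epsilon,\epsilon')$, recording the holonomies of $f$ and $g$. Pairs of distinct nonzero classes form two modular orbits, distinguished by their intersection number [10]. It is enough to examine one member of each orbit. There are three cases.

**1) $\epsilon=0$, $\epsilon'=0$ or $\epsilon=\epsilon'$ (46 sectors).** The untwisted sector vanishes by [6]. If $\epsilon\ne0$, the left-movers give (3.7). A possible $(-1)^{F_L}$ in the second handle has no effect, because all six $\delta_i^\pm$ are Neveu–Schwarz there. If only $\epsilon'$ is nonzero, the right-movers give (3.7).

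**2) Odd intersection number (120 sectors).** Choose a frame in which $g$-twisted states run through one handle with $f$ inserted, and the other handle is untwisted. In the $g$-twisted sector, $J_L^3\in\frac14+\frac12\mathbb Z$ on each circle. The left momentum $p=\sqrt2\,J_L^3$ therefore obeys
$$p^2\ge\tfrac12. \tag{4.2}$$
The insertion of $f$ sends $p$ to $-p$. Neither the supercurrents nor the untwisted handle can absorb the difference $2p$, so the amplitude vanishes.

**3) Distinct nonzero classes with even intersection number (90 sectors).** Choose a frame in which untwisted states run through both handles. Insert $g$ in the first and $f$ in the second. No supercharge is invariant under both.

The second handle reverses left momentum on $T^4$, while the first preserves it. Momentum conservation then forces the left momentum in the second handle to vanish. Likewise, the right momentum in the first handle vanishes. The first handle therefore carries the lattice
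$$\mathcal L=\{p:\ (p,0)\in\Gamma^{4,4}\},$$
weighted by the eigenvalue $\chi_g(p)=\pm1$ of $g$:
$$\Theta_g(\tau)=\sum_{p\in\mathcal L}\chi_g(p)\,e^{i\pi\tau p^2}.$$

Define $\Theta_f$ in the same way for the right-movers, and let $\tau'$ be the Prym period of $\epsilon'$. Up to a nonzero constant, the integrand is
$$\frac{Z_{T^2}[\epsilon,\epsilon']}{(\det\operatorname{Im}\Omega)^2}\;L[\Theta_g](\tau)\;\overline{L[\Theta_f](\tau')}, \tag{4.3}$$
where $Z_{T^2}$ is the shifted Narain sum.

For (4.1) we have $\mathcal L=\sqrt2\,\mathbb Z^4$, and
$$\Theta_g=\Big(\sum_{m\in\mathbb Z}(-1)^me^{2\pi i\tau m^2}\Big)^4=\theta_4(2\tau)^4=\theta_3^2\theta_4^2. \tag{4.4}$$
Thus $L[\Theta_g]=0$ by (3.8), and similarly $L[\Theta_f]=0$.

All 256 sectors vanish pointwise. The conclusion is independent of the $T^2$ moduli and of any relative phases between sectors. At genus one, only the analogues of cases 1) and 2) occur. They vanish by the Riemann identity and by momentum conservation, respectively.

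### 4.2. Boundary Terms

Pointwise vanishing does not yet imply $\Lambda_{\text{2-loop}}=0$. At a separating node, the physical cutoff is imposed on the gluing parameter rather than on the super period matrix. The difference can give a finite contribution, as it does for heterotic strings with a Fayet–Iliopoulos term [13,10]. We follow the prescription of [13].

Let $w$ be the left gluing parameter, and let $\zeta_1,\zeta_2$ be the odd coordinates of the node on the two tori. The left-moving measure is a sum of terms
$$w^{2n-2}\Big(C_n+C_n'\,\frac{\zeta_1\zeta_2}{w}\Big)\,dw\,d\zeta_1\,d\zeta_2. \tag{4.5}$$
The coefficients are products of torus one-point functions of operators at level $n$ above the Neveu–Schwarz vacuum. Bottom components of superfields give $C_n$, and top components give $C_n'$. The right-movers have a similar expansion, with level $\tilde n$.

Under $w\to\lambda w$ and $\zeta\to\lambda^{1/2}\zeta$, the term (4.5) scales as $\lambda^{2n-2}$. The angular integral sets $n=\tilde n$, and terms with $n>1$ disappear as the cutoff is removed. We need only consider $n=\tilde n\le1$.

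Suppose first that one torus has holonomy in a cyclic subgroup. One chirality on that torus is then supersymmetric. An operator of level at most one contains at most a bilinear in the fermions or superghosts of that chirality. Such a bilinear has zero expectation value for even characteristics, and it cannot absorb the zero modes for odd ones. If there is no bilinear, the spin structure sum is that of the partition function, and it vanishes. This torus therefore contributes nothing.

The remaining possibility is that both tori have holonomy generating the whole group. By the argument of case 2), an operator with a nonzero one-point function must carry left momentum $2p$. By (4.2), its level is at least $2p^2\ge1$. The same bound holds on the right.

The only operators that can contribute are therefore pure exponentials of weight $(1,1)$. These are bottom components on both sides. Their contribution is proportional to
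$$dw\,d\zeta_1d\zeta_2\;d\tilde w\,d\tilde\zeta_1d\tilde\zeta_2 .$$

Regulate this with a smooth function $\rho(w\tilde w)$ that equals $0$ near the node and $1$ outside a small disc. At leading order, the coordinate $\hat w\propto\Omega_{12}^{1/2}$ is related to $w$ by $w=\hat w+\frac12\zeta_1\zeta_2$, for suitably normalized $\zeta$ [11,13]. The same holds on the right. Integrating the four odd variables at fixed $\hat w$ leaves a multiple of
$$\int d^2\hat w\;\partial\bar\partial\,\rho(|\hat w|^2).$$
This is zero, because $\rho-1$ has compact support. The argument also shows that there are no one-loop massless tadpoles, so no shift of the vacuum is needed.

Nonseparating nodes give no boundary term. Each twisted Hilbert space has one supersymmetric chirality, so there are no level-matched tachyons. Massless loops are infrared convergent in four or five dimensions.

Hence $\Lambda_{\text{2-loop}}=0$ in the models of KKS and of Harvey.

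### 4.3. Other Choices of Shifts

The only special properties used above were (4.2), (4.4) and their right-moving counterparts. We now show that these follow from level matching.

Take any model in the class of §1. The lattice $\mathcal L$ is even. It has rank four, because $(p_L,p_R)\in\Gamma^{4,4}$ implies $(2p_L,0)\in\Gamma^{4,4}$. Write $\chi_g(p)=e^{2\pi iv\cdot p}$. The left momenta in the $g$-twisted sector fill the coset $\mathcal L^*+v$.

In that sector, the reflected right-moving bosons and fermions each contribute $\frac14$ to the weight. Level matching modulo $\frac12$ then requires, for every $p\in\mathcal L^*+v$,
$$p^2\in\begin{cases}\frac12+\mathbb Z&\text{if the $T^2$ shift of $g$ is asymmetric,}\\ \mathbb Z&\text{otherwise.}\end{cases} \tag{4.6}$$

Consider $\varphi=\Theta_g/(\theta_3^2\theta_4^2)$. It is holomorphic in the upper half plane and invariant under $\tau\to\tau+1$. It tends to $1$ at $i\infty$. Poisson resummation gives
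$$\varphi(-1/\tau)\;\propto\;\frac{1}{\theta_2^2\theta_3^2}\sum_{p\in\mathcal L^*+v}e^{i\pi\tau p^2}. \tag{4.7}$$
The denominator is $4e^{i\pi\tau/2}$ times a power series in $e^{i\pi\tau}$ with leading term $1$.

In the first case of (4.6), we have $p^2\ge\frac12$, which is (4.2). The expression (4.7) is then bounded at $i\infty$ and has period $2$. So $\varphi$ is a modular function for $\Gamma_0(2)$ with no poles, including at both cusps. It must be constant, which gives (4.4).

The left-movers now cancel cases 2) and 3) of §4.1, whatever shifts appear in $f$. Exchanging the roles of $f$ and $g$ completes the proof of **(A)**. If both $T^2$ shifts are asymmetric, (4.2) holds on both sides. Then §4.2 applies unchanged, which proves **(B)**.

For example, at the $SO(8)$ point one can take $\mathcal L=D_4$ and $v=(\frac12,\frac12,0,0)$. Direct summation again gives $\Theta_g=\theta_3^2\theta_4^2$.

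In the second case of (4.6), the coset must contain $p=0$. Otherwise $p^2\ge1$, and $\varphi^2$ would be a modular function without poles that equals $1$ at one cusp and $0$ at the other. It follows that $\chi_g$ is trivial, so $\Theta_g$ has nonnegative coefficients. Since $\theta_3^2\theta_4^2=1-8e^{2\pi i\tau}+\cdots$, we have $L[\Theta_g]\ne0$. If neither shift is asymmetric, the two-loop sector (4.3) is therefore nonzero.

In the same situation, the one-loop trace of $f$ over $g$-twisted states is nonzero. It has three factors.

- **The $T^4$ bosons.** Only states with $p=0$ contribute. They form an irreducible module for the untwisted operators of zero left momentum. Since $\chi_f$ is trivial, Schur's lemma shows that $f$ acts on them as a phase times the parity of the left oscillator number. This trace is nonzero.
- **The fermions.** The twist by $(-1)^{F_L}$ reverses the left GSO projection. The two Neveu–Schwarz terms then add, giving $\theta_3^2\theta_4^2/\eta^4$. The right-movers give the conjugate of $\theta_2^2\theta_3^2/\eta^4$, up to a phase.
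- **The $T^2$ lattice.** Level matching for $fg$ makes $u_f\cdot u_g$ even, so momenta $P$ and $-P$ contribute with the same sign. For generic moduli there are no other degeneracies.

This proves **(C)**. It was suggested in §3.2 of [3] that the shifts on $T^4$ could be dropped. The state count given there omits the reversal of the GSO projection. Within our class, sector-by-sector cancellation requires at least one of these shifts.

### 4.4. Strongly Coupled Limits

So far we have not used string duality. We now assume the Sen–Vafa construction [14], as applied in [3]. The dual of the KKS model is then the same orbifold, with $\tilde S=T$ and $\tilde T=S$.

Three regimes were considered in [3]: large $S$, large $T$, and small $S$ and $T$. Each has a weakly coupled description. The last also needs a T-duality, which preserves the parity of $u^2/2$. Statement (B) therefore applies in all three. In each weakly coupled description, the first two loop coefficients of $\Lambda$ vanish for every value of the torus volume. In the dual description at large $T$, this means every value of the original coupling $S$.

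The dual shifts were chosen in [3] by level matching rather than derived. By §4.3, the conclusion does not depend on their detailed form. It is enough that both shifts on the dual $T^2$ be asymmetric. More generally, any dual in our class whose one-loop sectors vanish for all $T^2$ moduli has vanishing two-loop sectors as well.

## 5. Discussion

At one loop, every sector of these models either preserves a supercharge or is forbidden by momentum conservation. At two loops, ninety sectors have neither property. They cancel for a different reason: the spin structure sum produces the operator (3.8), and level matching forces the lattice sum into its kernel. Calculations at fixed loop momentum cannot see this cancellation.

Such sectors also occur in the $\mathbb Z_3\times\mathbb Z_3$ and $\mathbb Z_4\times\mathbb Z_4$ models of [8], since the two generators can always be placed on different handles. An analogue of (3.8) for higher order twists would help to decide whether those models cancel at two loops.

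Several questions remain open here. When exactly one shift is asymmetric, the integrand vanishes, but we have not excluded a boundary term. When neither is, we have not evaluated the integral of the nonzero sectors. Our argument is specific to genus two, so it says nothing about higher loops or about nonperturbative terms of the kind found in [2].
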